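# An Exact Mészáros Equation and the Scale Dependence of Growth in Horndeski Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Growth predictions in scalar-tensor cosmology usually rest on the subhorizon limit. We determine the corrections to this limit in stable Horndeski theories with cold dark matter. At large wavenumber $k$, a two-dimensional space of exact solutions obeys a second-order Mészáros equation. We give its coefficients to all orders in $(aH/k)^2$, with the first correction in closed form, and we bound the distance of every other solution from this space. For theories whose Horndeski functions grow as $a^s$ out of a matter era, we follow the adiabatic mode through horizon crossing. Its growth rate is a power series in $(aH/k)^2$ down to order $k^{-(s+3)}$, where a scalar sound wave appears, and we compute the amplitude and phase of this wave. The $k$-dependent equation of Caruana et al. for a minimally coupled field is shown to be correct at order $k^{-2}$ but not at order $k^{-4}$.

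## 1 Introduction

The $\Lambda$CDM model accounts for most cosmological data, but the tensions in the expansion rate and the clustering amplitude have renewed interest in its extensions [1]. Many of these add one scalar field and belong to Horndeski's class [2]. They are commonly tested through the growth of structure, computed in the quasi-static subhorizon limit [3, 4]. As surveys reach larger scales, the error made in this limit has to be known.

Caruana, Farrugia, Levi Said and Sultana [5] studied this question for a minimally coupled field. They proposed a second-order Mészáros equation with $k$-dependent coefficients and compared it numerically with the subhorizon limit for three potentials. Matter and a scalar field have a four-dimensional phase space, however, so a second-order equation can describe only some of the solutions. Which solutions it describes, and how accurately, was left open.

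Several related results are known. Fourth-order equations have been derived for $f(R)$ gravity [6] and k-essence [7], and an expansion in $aH/k$ was advocated in Ref. [8]. For Horndeski gravity, Sawicki and Bellini [9] identified the sound horizon as the controlling scale. They estimated the leading corrections, including the friction term, while neglecting time derivatives of the model functions. Pace et al. [10] found that three versions of the quasi-static approximation agree as $k\to\infty$ but differ at finite $k$. Order $(aH/k)^2$ was reached for $f(R)$ gravity in Ref. [11], with the time derivatives of the potentials dropped, and numerical tests continue [12]. Approximate $k$-dependent solutions and growth indices for dark energy fluids are given in Refs. [13, 14]. The attractor behaviour of the scalar is discussed in Refs. [15, 16]. Its oscillations were studied in Ref. [17], and their excitation at sound-horizon crossing was seen numerically in Ref. [18].

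Our aim is to replace these approximations by results with proven remainders. To our knowledge, three results are new: the Horndeski Mészáros equation beyond leading order with all time derivatives kept, the error estimate through horizon crossing, and the formula for the wave that ends the expansion. The asymptotic methods are classical [19]. In Sec. 2 we reduce the linear equations to a form in which $k$ appears once. In Sec. 3 we obtain the Mészáros equation, growth rate and growth index. Sec. 4 treats three classes of models and Sec. 5 concludes. The longest proof is in Appendix A.

## 2 Background and Linear Perturbations

Consider a Horndeski theory with minimally coupled dust of density $\rho\propto a^{-3}$ on an expanding flat FLRW background. Dots denote $d/dt$ and primes denote $d/dN$, with $N=\ln a$. We use the functions $M^2,\alpha_K,\alpha_B,\alpha_M,\alpha_T$ of Ref. [4] and write

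$$
x=\frac{k}{aH},\quad \epsilon=-\frac{H'}{H},\quad \Omega=\frac{\rho}{3M^2H^2},\quad \alpha=\alpha_K+\tfrac32\alpha_B^2,\quad Q=M^2H^2\alpha,\quad c_T^2=1+\alpha_T ,
$$

$$
h=H\left(1-\tfrac12\alpha_B\right),\qquad \kappa=-\frac{3\dot h}{H^2}-\frac92\Omega,\qquad \xi=\alpha_M-\alpha_T+\tfrac12\alpha_Bc_T^2 .
$$

The scalar sound speed $c$ of Ref. [4] is then given by

$$
\alpha c^2=\tfrac23\kappa+(2-\alpha_B)\xi . \tag{2.1}
$$

We assume that the background is smooth and stable, meaning $M^2,c_T^2,\alpha,c^2>0$. We also define

$$
\ell=\frac{\xi}{\alpha c^2},\qquad \mu_0=c_T^2+2\xi\ell,\qquad r=\tfrac12\mu_0+\ell'-(1+\alpha_M-\epsilon)\ell . \tag{2.2}
$$

Here $\mu_0>0$ is the known quasi-static gravitational coupling [3, 4].

In unitary gauge, take the lapse $1+\varphi$, the shift $N_i=\partial_i\beta$ and the spatial metric $a^2e^{2\zeta}\delta_{ij}$. The dust [20] has proper time $t+u$ and mass $a^3\rho(1+\Delta)$ per coordinate volume. Adding its action to the quadratic Horndeski action [21] gives, for one Fourier mode,

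$$
\begin{aligned}
\frac{L}{a^3}={}&M^2\Big[-3(\dot\zeta-h\varphi)^2+\frac{k^2}{a^2}\big(2\varphi\zeta+c_T^2\zeta^2-2(\dot\zeta-h\varphi)\beta\big)\Big]+\frac Q2\varphi^2\\
&+\rho\Big[3\zeta\varphi+\Delta(\dot u-\varphi)-\frac{k^2}{a^2}\Big(\frac{u^2}2+\beta u\Big)\Big].
\end{aligned}
$$

The term $3\rho\zeta\varphi$ comes from the gravitational action, because the Friedmann equation contains $\rho$. Set

$$
y=\Delta-3\zeta+3hu,\qquad \psi=\zeta+h\beta,\qquad \Pi=a^3Q\dot u .
$$

The gauge-invariant comoving density contrast is $\delta=\Delta-3\zeta+3Hu=y+\frac32\alpha_BHu$. Variation with respect to $\Delta,\beta,u,\varphi,\zeta$ gives, in that order,

$$
\varphi=\dot u,\qquad \dot\zeta-h\varphi=-\frac{\rho u}{2M^2},\qquad \dot\Delta=-\frac{k^2}{a^2}(u+\beta),
$$

$$
\Pi=a^3\rho y-2aM^2k^2\psi,\qquad (aM^2\beta)^{\displaystyle\cdot}=-aM^2(\varphi+c_T^2\zeta). \tag{2.3}
$$

Using Eq. (2.1) and $H\xi=H(1+\alpha_M)-hc_T^2$, these imply

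$$
\dot y=-\frac{k^2}{a^2}(u+\beta)-H^2\kappa u,\qquad \dot u+\dot\beta=-H\xi\beta-c_T^2\psi,
$$

$$
\dot\psi=-\frac{\rho(u+\beta)+c^2Q\beta}{2M^2}-hc_T^2\psi .
$$

Differentiating the constraint in Eq. (2.3) then gives

$$
\dot\Pi=ac^2Qk^2\beta-a^3\rho H^2\kappa u-H\xi(a^3\rho y-\Pi).
$$

Now put $\lambda=\ell/(M^2H)$ and $P=-k^2(u+\beta)-\lambda\Pi/a$. The terms in $k^2\beta$ cancel in $\dot P$, and $\psi$ is eliminated by the constraint. In the variables $z=P/(a^2H)$, $\chi=Hu$ and $v=\dot u=\chi'+\epsilon\chi$, the result is the exact system

$$
\begin{aligned}
y'&=z+\alpha\ell v-\kappa\chi,\\
z'&=-(2-\epsilon)z+\tfrac32\Omega\mu_0y+3\Omega\ell\kappa\chi-\alpha rv,\\
v'&=-(\ln a^3Q)'\,v-\Big(c^2x^2+\frac{3\Omega\kappa}{\alpha}\Big)\chi-c^2(z+3\Omega\ell y).
\end{aligned}\tag{2.4}
$$

With $X=(y,z)^T$ and $Y=(\chi,\chi')^T$ it has the form

$$
X'=AX+BY,\qquad \chi''+p\chi'+(c^2x^2+m^2)\chi=\sigma X,\qquad \delta=y+d\chi , \tag{2.5}
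$$

where

$$
A=\begin{pmatrix}0&1\\ \frac32\Omega\mu_0&\epsilon-2\end{pmatrix},\qquad
B=\begin{pmatrix}\epsilon\alpha\ell-\kappa&\alpha\ell\\ 3\Omega\ell\kappa-\epsilon\alpha r&-\alpha r\end{pmatrix},\qquad d=\tfrac32\alpha_B,
$$

$$
\sigma=-c^2(3\Omega\ell,\,1),\qquad p=(\ln a^3Q)'+\epsilon,\qquad m^2=\frac{3\Omega\kappa}{\alpha}+\epsilon(\ln a^3Q)'+\epsilon' .
$$

The wavenumber enters only through the term $c^2x^2\chi$. The subhorizon limit is $X'=AX$.

## 3 Mészáros Equation, Growth Rate and Growth Index

### 3.1 Elimination of the scalar field

We look for solutions in which the scalar follows the matter,

$$
Y=\Lambda X,\qquad \Lambda=\sum_{n\ge1}x^{-2n}\Lambda_n(N),
$$

where $\Lambda_n$ has rows $L_n$ and $R_n$. Put $A_0=A$, $A_n=B\Lambda_n$ and $\partial_n=d/dN+2n(1-\epsilon)$. Substitution in Eq. (2.5) fixes every term:

$$
\begin{aligned}
L_1&=\sigma/c^2,\qquad R_n=\partial_nL_n+\sum_{i=1}^nL_iA_{n-i},\\
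c^2L_{n+1}&=-\partial_nR_n-\sum_{i=1}^nR_iA_{n-i}-pR_n-m^2L_n .
\end{aligned}\tag{3.1}
$$

This series is formal, so its remainder must be controlled. Truncate it at $n=J$ to obtain $\Lambda^J$. For a real exact solution, define

$$
W=Y-\Lambda^JX,\qquad \mathcal A=A+B\Lambda^J,\qquad \|W\|=(1+x)|W_1|+|W_2| .
$$

Then $X'=\mathcal AX+BW$ exactly, and Eq. (3.1) gives

$$
\begin{aligned}
W_1'&=W_2+O\big(x^{-2}\|W\|+x^{-2J-2}|X|\big),\\
W_2'&=-pW_2-(c^2x^2+m^2)W_1+O\big(x^{-2}\|W\|+x^{-2J}|X|\big).
\end{aligned}\tag{3.2}
$$

These estimates hold for $x\ge1$ wherever the coefficients, their derivatives and $1/c$ are bounded.

Let $Z=W_2+icxW_1$ and $\eta=(\ln cx)'$. Then

$$
Z'=\big[icx+\tfrac12(\eta-p)\big]Z-\tfrac12(\eta+p)\bar Z+O\big(|Z|/x+x^{-2J}|X|\big).
$$

The substitution $\tilde Z=Z+i(\eta+p)\bar Z/(4cx)$ removes the $\bar Z$ term. Write

$$
\tilde Z=g\,e^{i\tau}\mathfrak a,\qquad \tau'=cx,\qquad g'/g=\tfrac12(\eta-p).
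$$

For $x$ above some constant $x_*$, the quantity $g|\mathfrak a|$ is comparable to $\|W\|$, and

$$
|\mathfrak a'|\le C\left(\frac{|\mathfrak a|}{x}+\frac{|X|}{g\,x^{2J}}\right). \tag{3.3}
$$

The same calculation applies to the unsourced oscillator in Eq. (2.5), without the last term. For the system (2.4) the envelope is $g\propto(c/a^4Q)^{1/2}$.

**Theorem 1.** *Let the coefficients of Eq. (2.5) be smooth on $[N_i,N_0]$, with $c^2>0$. For all large $k$ there is a matrix $\Lambda_k$ with the following properties.*

*(a) The density contrasts of the exact solutions with $Y(N_i)=\Lambda_kX(N_i)$ are precisely the solutions of*

$$
\delta''+(2\nu-\epsilon)\delta'-\tfrac32\Omega\mu\,\delta=0 . \tag{3.4}
$$

*The coefficients have uniform asymptotic expansions $\nu\sim1+\sum_{n\ge1}\nu_nx^{-2n}$ and $\mu\sim\mu_0+\sum_{n\ge1}\mu_nx^{-2n}$. The $\nu_n$ and $\mu_n$ are local functions of the background, determined by Eq. (3.1).*

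*(b) For any exact solution, let $w_i=\|Y-\Lambda_kX\|$ at $N_i$. Then $\delta$ is within $Cw_i/k$ of a solution of Eq. (3.4), and $\delta'$ is within $Cw_i$ of its derivative.*

*Proof.* On this interval $x$ is comparable to $k$, and we normalize $g(N_i)=1$. Apply Gronwall's inequality first to the pair $(X,\mathfrak a)$ and then to Eq. (3.3) alone. This gives

$$
|X|\le C\big(|X|+\|W\|\big)_{N_i},\qquad \|W\|\le C\big(\|W\|+k^{-2J}|X|\big)_{N_i}. \tag{3.5}
$$

By Borel's lemma [19], choose $\Lambda_k$ asymptotic to the full series $\Lambda$ at $N_i$. For the solutions in (a), Eq. (3.5) gives $\|W\|=O(k^{-2J})|X(N_i)|$ for every $J$. Their fundamental matrix for $X$ is therefore close to that of $X'=AX$, and so is invertible. Hence $Y$ equals a matrix times $X$, and this matrix is uniformly asymptotic to $\Lambda$.

By Eq. (2.5), each of $\delta,\delta',\delta''$ is linear in $X$ and $Y$, with coefficients polynomial in $x^2$. Each is thus a row vector times $X$, and each row has an asymptotic expansion. At leading order $(\delta,\delta')^T=X$ and $\delta''=(AX)_2$. Inverting the first relation and substituting in the expression for $\delta''$ proves (a).

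For (b), subtract the solution in (a) that has the same $X(N_i)$. By Eq. (3.5), the difference obeys $|X|+\|Y\|\le Cw_i$, so $\chi=O(w_i/k)$. If $B_1,B_2$ are the columns of $B$, then

$$
(X-B_2\chi)'=A(X-B_2\chi)+(AB_2+B_1-B_2')\chi .
$$

Gronwall's inequality gives $X=O(w_i/k)$, and (b) follows. ∎

### 3.2 The first correction

At first order, Eq. (3.1) gives $\chi=-(z+3\Omega\ell y)/x^2$ and $v=-3\Omega(ry+\ell z)/x^2$. Up to terms of order $x^{-4}$, Eq. (2.4) becomes

$$
X'=\left[A+\begin{pmatrix}C_1&C_2\\C_3&-C_1\end{pmatrix}\right]X,\qquad \delta=(1+d_1)y+d_2z, \tag{3.6}
$$

with

$$
C_1=\frac{3\Omega\ell(\kappa-\alpha r)}{x^2},\quad C_2=\frac{\kappa-3\Omega\alpha\ell^2}{x^2},\quad C_3=\frac{3\Omega(\alpha r^2-3\Omega\kappa\ell^2)}{x^2},\quad d_2=-\frac{3\alpha_B}{2x^2},\quad d_1=3\Omega\ell d_2 .
$$

Define

$$
E=C_1+d_1'+\tfrac32\Omega\mu_0d_2,\qquad F=C_2+2d_1+d_2'-(2-\epsilon)d_2 .
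$$

Then $\delta'=z+Ey+(F-d_1)z$. One more derivative yields

$$
\boxed{\;\nu=1-\tfrac12F'+O(k^{-4}),\qquad \mu=\mu_0(1+F-2d_1)+\frac{2}{3\Omega}\big[C_3+E'+(2-\epsilon)E\big]+O(k^{-4}).\;} \tag{3.7}
$$

This holds in every stable Horndeski theory, with no assumption of slow variation or small $\alpha_i$.

### 3.3 The adiabatic mode

The common choice $Y(N_i)=0$ has $w_i=O(|X|/k)$. Theorem 1 then justifies the subhorizon limit for $\delta$ with an error $O(k^{-2})$. This bound is of the same order as the correction (3.7), so a prediction of the scale dependence needs the physical initial conditions. These are set outside the horizon.

We now take the background to be defined for all $N\le N_0$ and make two assumptions. A star denotes a limit as $a\to0$.

**(E1)** Each of $\epsilon,\Omega,\alpha_M,\alpha_T,c,\ell,\alpha'/\alpha,\alpha_B/\alpha$ tends to a finite limit. The difference from the limit, and all its $N$-derivatives, are $O(a^\varsigma)$ for some $\varsigma>0$. The limits satisfy $\epsilon_*=\frac32$, $\Omega_*=1$, $\alpha_{M*}=\alpha_{T*}=0$, $c_*>0$ and $(\alpha'/\alpha)_*=s>0$.

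**(E2)** $5(1+s)+9c_*^2(1-2\ell_*)>0$.

Assumption (E1) says that the theory emerges from an ordinary matter era with $\alpha\propto a^s$. By Eq. (2.1), $\kappa=\frac32\alpha c^2[1-(2-\alpha_B)\ell]$. Hence $B$ and $d$ are $O(a^s)$, and

$$
p_*=s+\tfrac32,\qquad m_*^2=\tfrac32s+\tfrac92c_*^2(1-2\ell_*).
$$

Let $n_\pm$ be the roots of $n^2+p_*n+m_*^2=0$. Assumption (E2) is equivalent to $\operatorname{Re}n_\pm<1$. It says that the scalar isocurvature modes grow more slowly than the adiabatic one, a requirement familiar from Ref. [16].

The *adiabatic mode* is the solution with $X/a\to(1,1)^T$ and $Y=O(a)$ as $a\to0$. By Eq. (2.3), it has a constant superhorizon curvature $\zeta\simeq5a/(2x^2)$. Let $X_0=(\delta_0,\delta_0')^T$ be the solution of $X'=AX$ with the same normalization, and let $f_0=\delta_0'/\delta_0$. Since $\mu_0>0$, the product $a^2H\delta_0'$ increases, and $\delta_0$ and $f_0$ are positive.

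Finally, let $r_s=\int_0^tc\,dt/a$ be the sound horizon. Let $g_0\propto(c/a^4Q)^{1/2}$ be normalized so that $g_0/[a(aH/c)^{s+3}]\to1$ as $a\to0$.

**Theorem 2.** *Assume (E1) and (E2).*

*(a) The adiabatic mode exists and is unique for every $k>0$. For all $k$ and all $N\le N_0$,*

$$
|\delta'-f_0\delta|\le\frac{Ca^{1+s}}{1+x^2}. \tag{3.8}
$$

*Moreover, $\delta/\delta_0\to1$ uniformly in $N$ as $k\to\infty$.*

*(b) Uniformly for $k$ and $k\sqrt a$ above fixed constants, the growth rate $f=\delta'/\delta$ obeys*

$$
f=f_0+\sum_{1\le n\le(s+3)/2}f_n(N)\,x^{-2n}+f_{\rm w},\qquad f_{\rm w}=O(a^sx^{-s-3}). \tag{3.9}
$$

*The $f_n$ are the unique $O(a^s)$ coefficients that solve $f'+f^2+(2\nu-\epsilon)f=\frac32\Omega\mu$ order by order.*

*(c) Uniformly on compact intervals of $N$, as $k\to\infty$,*

$$
f_{\rm w}=-\mathcal C\,\Big(\alpha\ell+\tfrac32\alpha_B\Big)\frac{g_0}{\delta_0}\,\frac{\cos\big(kr_s-\frac\pi2(s+3)\big)}{k^{s+3}}+o(k^{-s-3}), \tag{3.10}
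$$

$$
\mathcal C=\frac{c_*^2(1+3\ell_*)}{\sqrt\pi}\,\Gamma(1-n_+)\,\Gamma(1-n_-).
$$

The proof is in Appendix A. The Gamma functions never vanish, so the exponent $s+3$ is sharp whenever $(1+3\ell_*)(\alpha\ell+\frac32\alpha_B)\ne0$.

To find $f_1$, write $z/y=f_0+w_1x^{-2}+\dots$ in Eq. (3.6), and set

$$
U=f_0+3\Omega\ell,\qquad T=r+\ell f_0 .
$$

Then

$$
(w_1x^{-2})'+(2-\epsilon+2f_0)\,w_1x^{-2}=C_3-2C_1f_0-C_2f_0^2=\frac{3\Omega\alpha T^2-\kappa U^2}{x^2}.
$$

The integrating factor is $a^2H\delta_0^2$. Also, to this order, $f=z/y+C_1+C_2f_0+(d_1+d_2f_0)'$. Therefore

$$
\boxed{\;\frac{f_1}{x^2}=\frac{\kappa U-3\Omega\alpha\ell T}{x^2}-\frac32\Big(\frac{\alpha_BU}{x^2}\Big)'+\frac1{a^2H\delta_0^2}\int_{-\infty}^N\frac{a^2H\delta_0^2}{x^2}\big(3\Omega\alpha T^2-\kappa U^2\big)\,d\tilde N.\;} \tag{3.11}
$$

Consider the growth factor $D=\delta(N)/\delta(N_i)$ and, where $\Omega\neq1$, the growth index $\gamma=\ln f/\ln\Omega$ [22]. Their departures from the subhorizon values $D_\infty$ and $\gamma_\infty$ are

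$$
\ln\frac D{D_\infty}=\int_{N_i}^N\frac{f_1}{x^2}\,d\tilde N,\qquad \gamma-\gamma_\infty=\frac{f_1}{x^2f_0\ln\Omega}, \tag{3.12}
$$

with errors $O(k^{-\min(4,\,s+3)})$ at fixed times.

At early times $U\to U_*=1+3\ell_*$ and $T\to U_*/2$. Eq. (3.11) then reduces to

$$
f_1=U_*\left[\frac{(\frac34\alpha-\kappa)U_*}{s+\frac32}+\kappa-\frac32\alpha\ell_*-\frac32(s-1)\alpha_B\right]+o(a^s). \tag{3.13}
$$

## 4 Models

In this section $M=1$, and $X_\phi=-\frac12(\partial\phi)^2$ is the kinetic term.

### 4.1 $\mathcal L=\frac12R+X_\phi-V(\phi)$

This is the class of Ref. [5] after canonical normalization, so that their $P\dot\phi^2$ is our $2\dot\phi^2$. Their backgrounds have $\dot\phi=0$ today, where unitary gauge fails. We therefore redefine $\chi=-\dot\phi u$, the field perturbation in the matter rest frame. Eq. (2.4) becomes

$$
\dot\delta=\frac P{a^2}+\frac32\dot\phi\chi,\qquad \dot P=\frac{a^2}2\big(\rho\delta+\dot\phi\dot\chi-\ddot\phi\chi\big),
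$$

$$
\ddot\chi+3H\dot\chi+\Big(\frac{k^2}{a^2}+V_{\phi\phi}-\frac32\dot\phi^2\Big)\chi=\frac{\dot\phi P}{a^2}. \tag{4.1}
$$

Eliminating $P$ gives the standard synchronous-gauge equations, which also hold where $\dot\phi=0$. The system has the form (2.5) with smooth coefficients and $c=1$. Theorem 1 thus applies to every smooth potential, including the three of Ref. [5].

The field perturbation in Newtonian gauge is $\chi_N=\chi-\dot\phi P/k^2$. In terms of it, the first two equations read

$$
\dot\delta=\frac P{a^2}\Big(1+\frac{3a^2\dot\phi^2}{2k^2}\Big)+\frac32\dot\phi\chi_N,\qquad
\Big(1-\frac{a^2\dot\phi^2}{2k^2}\Big)\dot P=\frac{a^2}2\big(\rho\delta+\dot\phi\dot\chi_N-\ddot\phi\chi_N\big). \tag{4.2}
$$

Setting $\chi_N=0$ gives $\ddot\delta+2H\nu_S\dot\delta-\frac12\rho\mu_S\delta=0$, with

$$
\nu_S=1-\frac{3\,(a^2\dot\phi^2)^{\displaystyle\cdot}}{2H(2k^2+3a^2\dot\phi^2)},\qquad \mu_S=\frac{2k^2+3a^2\dot\phi^2}{2k^2-a^2\dot\phi^2}.
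$$

Since $\dot H=-\frac12(\rho+\dot\phi^2)$, these are exactly the coefficients of Ref. [5]. Here we read the term $36\dot H$ in their $\nu$ as $36H\dot H$, as dimensions require. Their equation therefore amounts to neglecting $\chi_N$.

Now insert $\chi=\dot\phi P/k^2+\chi_N$ in the scalar equation (4.1), and use the time derivative of the background Klein–Gordon equation. On the solutions of Theorem 1(a) this gives

$$
\chi_N=-\frac{a^4\rho}{k^4}\big[(\ddot\phi+H\dot\phi)\delta+2\dot\phi\dot\delta\big]+O(k^{-6}).
$$

By Eq. (4.2), these solutions satisfy

$$
\ddot\delta+2H\nu_S\dot\delta-\tfrac12\rho\mu_S\delta=2\dot\phi\dot\chi_N-V_\phi\chi_N+O(k^{-6}).
$$

Collecting the coefficients of $\dot\delta$ and $\delta$, we find

$$
\nu-\nu_S=\frac{2a^3\rho}{Hk^4}\,(a\dot\phi^2)^{\displaystyle\cdot}+O(k^{-6}),\qquad \mu-\mu_S=O(k^{-4}). \tag{4.3}
$$

The equation of Ref. [5] is thus correct at order $k^{-2}$. Its friction term is wrong at order $k^{-4}$ wherever $a\dot\phi^2$ varies.

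### 4.2 $\mathcal L=\frac12R+K(\phi,X_\phi)$

For k-essence, $\alpha_B=\ell=0$, $\mu_0=1$, $r=\frac12$ and $\kappa=\frac32\alpha c^2>0$. Assumption (E2) holds automatically, and the leading scale dependence has a definite sign.

**Corollary.** *For any k-essence model obeying (E1) with $s>1$, the adiabatic mode has $\ln(\delta/\delta_0)=I(N)/k^2+o(k^{-2})$, with $I(N)>0$.*

*Proof.* By Eq. (3.8), $k^2|f-f_0|\le Ca^{s-1}$ for large $k$. Dominated convergence gives $I=\int_{-\infty}^N(aH)^2f_1\,dN_1$. Let

$$
G(N_1)=\int_{N_1}^N\frac{dN_2}{a^2H\delta_0^2}.
$$

Inserting Eq. (3.11) and exchanging the integrals gives

$$
I=\int_{-\infty}^N(aH)^2\Big[\kappa f_0\big(1-a^2H\delta_0\delta_0'\,G\big)+\tfrac34\Omega\alpha\,a^2H\delta_0^2\,G\Big]dN_1 .
$$

Since $a^2H\delta_0'$ increases,

$$
a^2H\delta_0\delta_0'\,G\le\delta_0(N_1)\int_{N_1}^N\frac{\delta_0'}{\delta_0^2}\,dN_2=1-\frac{\delta_0(N_1)}{\delta_0(N)}<1 .
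$$

The integrand of $I$ is therefore positive. ∎

For a constant equation of state $-1<w_\phi<0$ and constant $c$, we have $s=-3w_\phi$ and $\alpha c^2=3(1+w_\phi)(1-\Omega)$. By Eqs. (3.12) and (3.13), the coefficient of $(aH/k)^2$ in the growth index has the early-time limit

$$
-\frac{3(1+w_\phi)\,(1-6w_\phi+c^{-2})}{2(1-2w_\phi)} .
$$

A thawing canonical field with $\dot\phi\propto t$ has $s=6$ and $f_1\simeq\frac75\dot\phi^2/H^2$. It also provides an elementary check of $\mathcal C$. Its exponents are $n_\pm=-3,-\frac92$, so $\mathcal C=2835/16$. In the matter era the regular solution of the scalar equation is proportional to

$$
\tau^6-54\tau^4+1512\tau^2-15120\,\big[1-3j_1(\tau)/\tau\big],\qquad \tau=2x,
$$

where $j_1$ is the spherical Bessel function. Relative to the leading term, its wave is $-45360\,\tau^{-8}\cos\tau$. This agrees with Eq. (A.5) below, since $2^8\mathcal C=45360$.

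### 4.3 $\mathcal L=\frac12R+K(\phi,X_\phi)-G_3(\phi,X_\phi)\Box\phi$

Take a $\Lambda$CDM expansion history, with $\alpha_K>0$ and $0<\alpha_B<2$ both proportional to $1-\Omega$. Then

$$
\kappa=\tfrac94\Omega\alpha_B,\qquad \alpha c^2=\tfrac12\alpha_B(3\Omega+2-\alpha_B)>0 .
$$

The model is stable, and (E1) and (E2) hold with $s=3$ and $\ell_*=\frac15$. Eq. (3.13) gives

$$
f_1=-\tfrac4{75}\alpha_K-\tfrac{62}{25}\alpha_B+o(a^3).
$$

At early times the correction is negative, so braiding reverses the sign found for k-essence. Both $1+3\ell_*$ and $\alpha\ell+\frac32\alpha_B$ are positive. The growth rate therefore contains a nonzero wave at exactly order $k^{-6}$.

## 5 Conclusion

In a stable Horndeski theory, an exact second-order Mészáros equation holds at large $k$ on a two-dimensional space of solutions. Its coefficients follow to all orders from Eq. (3.1), and the first correction is Eq. (3.7). This extends the equation of Ref. [5] from a minimally coupled field to the whole class and determines its error.

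Under (E1) and (E2), the adiabatic mode follows this equation after horizon crossing. The leading scale dependence of its growth rate, growth factor and growth index is given by the single integral (3.11). The expansion continues down to order $k^{-(s+3)}$, where the sound wave (3.10) enters.

The results concern linear perturbations with dust as the only matter, as in Ref. [5], so horizon entry during the radiation era is not covered. The constants are not uniform as $c\to0$ or as the scalar mass becomes large. Theories with $s=0$ or unbounded $\ell$ at early times, such as Brans–Dicke and viable $f(R)$ models, are covered by Theorem 1 but not by Theorem 2. Including radiation and large masses is the natural next step.

## Appendix A: Proof of Theorem 2

All constants are independent of $k$ and of $N\le N_0$. The symbol $\asymp$ denotes equality up to such constants. By (E1), $x\asymp k\sqrt a$ and $\delta_0\asymp a$. The quantities $B$, $d$ and all their derivatives are $O(a^s)$.

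Define $N_k$ by $k\sqrt a=k_1$, with $k_1$ so large that $x\ge x_*$ for $N\ge N_k$. Take $\tau=kr_s$ and $g=k^{-s-3}g_0$, so that $g\asymp ax^{-s-3}$. Finally, set

$$
J=\lfloor(s+3)/2\rfloor+1,\qquad \vartheta=\min(1,\,2J-s-3)>0 .
$$

**Step 1: propagators.** The matrix $A$ differs by an integrable function from a constant matrix with eigenvalues $1$ and $-\frac32$. By Gronwall's inequality, its forward propagator obeys $|\Phi_A(N,\tilde N)|\le Ce^{N-\tilde N}$.

Let $\Phi_Y$ be the propagator of the unsourced oscillator, and fix $n_0\in(0,1)$ above $\operatorname{Re}n_\pm$. For $N\le N_k$, the oscillator differs from the constant one with exponents $n_\pm$ by terms with a bounded integral. For $N\ge N_k$, Eq. (3.3) bounds the propagator by $Cg(N)/g(\tilde N)$, where $g\asymp k^{-s-3}a^{-(s+1)/2}$. Together these give

$$
\|\Phi_Y(N,\tilde N)\|\le Ce^{n_0(N-\tilde N)}\qquad(\tilde N\le N). \tag{A.1}
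$$

**Step 2: existence and uniqueness.** Since $n_0<1$, a solution is adiabatic exactly when it is $O(a)$ and satisfies

$$
Y=\int_{-\infty}^N\Phi_Y\binom{0}{\sigma X}d\tilde N,\qquad X=X_0+\int_{-\infty}^N\Phi_ABY\,d\tilde N . \tag{A.2}
$$

The first equation gives $\|Y\|\le Ca\sup_{\tilde N\le N}|X/a|$. The second is then a Volterra equation for $X/a$, with a kernel bounded by the integrable function $Ca^s$. Its Neumann series converges to the unique solution, and

$$
|X|+\|Y\|\le Ca,\qquad X-X_0=O(a^{1+s}). \tag{A.3}
$$

This proves Eq. (3.8) for $N\le N_k$.

**Step 3: size of the wave.** For $N\ge N_k$, Eqs. (3.3) and (A.3) give $|\mathfrak a'|\le C(|\mathfrak a|/x+x^{s+3-2J})$, with $\mathfrak a(N_k)=O(1)$. Both coefficients have bounded integrals. Hence $\mathfrak a$ is bounded, and

$$
\|W\|\le Cax^{-s-3},\qquad |\mathfrak a(N)-\mathfrak a(N_1)|\le Cx(N_1)^{-\vartheta}\quad(N_k\le N_1\le N). \tag{A.4}
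$$

**Step 4: the decaying matter mode.** Let $w=f_0+\sum_{n=1}^{J-1}w_nx^{-2n}$, and define

$$
\mathcal R=\mathcal A_{21}+(\mathcal A_{22}-\mathcal A_{11})w-\mathcal A_{12}w^2-w' .
$$

The term of order $x^{-2n}$ in $\mathcal R$ vanishes when $\partial_nw_n+(2-\epsilon+2f_0)w_n$ equals an $O(a^s)$ function fixed by the lower orders. The homogeneous solutions are $\asymp a^{n-5/2}$, and $n-\frac52<s$. So there is a unique solution $w_n=O(a^s)$, obtained by integrating from $-\infty$, and its derivatives are also $O(a^s)$. With these choices, $\mathcal R=O(a^sx^{-2J})$.

The quantity $\varrho=z-wy$ obeys the exact linear equation

$$
\varrho'=(\mathcal A_{22}-w\mathcal A_{12})\varrho+\mathcal Ry+(-w,1)BW .
$$

The coefficient of $\varrho$ is $-\frac32$ plus a function with a bounded integral over $N\ge N_k$. Put $\tilde\varrho=\varrho-(-w,1)B_2W_1$. By Eq. (3.2), this removes $W_2$ from the source. By Eq. (A.4), the remaining source is $O(a^{1+s}x^{-s-3-\vartheta})$.

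After multiplication by $a^{3/2}$, this bound grows as $a^{1+(s-\vartheta)/2}$, so its integral is dominated by the upper limit. The initial value $\tilde\varrho(N_k)$ is $O(a^{1+s})$ by Eq. (A.3). Therefore

$$
\varrho=O(a^{1+s}x^{-s-3-\vartheta}).
$$

**Step 5: the growth rate.** Insert $z=wy+\varrho$ and $Y=\Lambda^JX+W$ in $\delta=y+d\chi$ and in $\delta'=z+(BY)_1+d'\chi+d\chi'$. Up to errors $O(a^{1+s}x^{-s-3-\vartheta})$,

$$
\delta=q_0y,\qquad \delta'=q_1y+(\alpha\ell+d)W_2 .
$$

Here $q_0$ and $q_1$ are polynomials in $x^{-2}$, and $q_0-1$ and $q_1-f_0$ are $O(a^sx^{-2})$. Define the $f_n$ by expanding $q_1/q_0$. Then

$$
\delta'=\Big(f_0+\sum_{n=1}^{J-1}f_nx^{-2n}\Big)\delta+(\alpha\ell+d)W_2+O(a^{1+s}x^{-s-3-\vartheta}).
$$

With Eq. (A.4), this completes the proof of Eq. (3.8). It follows that $|(\delta/\delta_0)'|\le Ca^s/(1+x^2)$. The integral of this bound tends to zero as $k\to\infty$, which proves (a). Dividing by $\delta$ then gives Eq. (3.9).

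The series for $f$ comes from the same formal reduction as Eq. (3.4), so it solves the stated Riccati equation. Uniqueness follows as for the $w_n$. This proves (b).

**Step 6: amplitude and phase.** Fix a large $x_1$, and let $N_1$ be the first time at which $x=x_1$. As $k\to\infty$, we have $N_1\to-\infty$, $X/a\to(1,1)^T$ and $\tau(N_1)\to2c_*x_1$. By Eq. (A.1), dominated convergence applies to the first integral in Eq. (A.2). So $Y(N_1)/a$ converges to its value for the unique $O(a)$ solution of

$$
\chi''+p_*\chi'+(c_*^2x^2+m_*^2)\chi=-c_*^2U_*\,a,\qquad x\propto a^{1/2}.
$$

With $\tau=2c_*x$ and $\varpi=n_+-n_-$, this is Lommel's equation for $\tau^{p_*}\chi$. The solution is

$$
\chi=-4c_*^2U_*\,a\,\tau^{-p_*-2}\,\mathsf s_{p_*+1,\varpi}(\tau).
$$

The two Lommel functions are related by [23]

$$
\mathsf s_{b,\varpi}=\mathsf S_{b,\varpi}-2^{b-1}\,\Gamma\Big(\frac{b+\varpi+1}2\Big)\Gamma\Big(\frac{b-\varpi+1}2\Big)\Big[\sin\frac{(b-\varpi)\pi}2\,J_\varpi-\cos\frac{(b-\varpi)\pi}2\,Y_\varpi\Big].
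$$

Here $\mathsf S_{b,\varpi}$ has a differentiable asymptotic expansion $\tau^{b-1}(1+\dots)$ in powers of $\tau^{-2}$. The equation fixes such a series uniquely, so it coincides with the limit of the series $\Lambda X$. Thus $W$ is given by the Bessel part, up to $O(ax^{-2J-2})$.

For $b=p_*+1$, the arguments of the Gamma functions are $1-n_\mp$. The large-argument forms of $J_\varpi$ and $Y_\varpi$ then give

$$
W_2+ic_*xW_1=-\mathcal C\,a\,(c_*x)^{-s-3}\,e^{i[\tau-\pi(s+3)/2]}+O(ax^{-s-4}). \tag{A.5}
$$

By the normalization of $g_0$,

$$
\lim_{k\to\infty}\mathfrak a(N_1)=-\mathcal Ce^{-i\pi(s+3)/2}+O(1/x_1).
$$

Combine this with Eq. (A.4) and let $x_1\to\infty$. Then $\mathfrak a\to-\mathcal Ce^{-i\pi(s+3)/2}$ uniformly on compact intervals of $N$. Finally, $W_2=g\operatorname{Re}(e^{i\tau}\mathfrak a)+O(g/x)$, and Step 5 gives Eq. (3.10). ∎
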